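\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\LM}{\operatorname{LM}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\title{Rota's classification problem for bilinear operator identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In its formulation by rewriting systems, Rota's classification problem asks for the operator identities on associative algebras whose rewriting systems are convergent. We solve this problem for a single bilinear identity on nonunitary algebras in which the variables keep their order. There is no restriction on the operator degree, the leading monomial or the characteristic. The answer consists of twelve explicit families. Unless the symbol of the identity has a factor in fewer than three variables, a convergent identity says that a polynomial in the operator is a derivation, an endomorphism or a Rota-Baxter operator. We obtain bases of all the corresponding free algebras. We also show that convergence of a single trilinear identity is undecidable.
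\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G.-C.~Rota~\cite{Ro} proposed to classify the algebraic identities that a linear operator on an associative algebra can satisfy. He expected that there would be very few of them and that a complete answer would be within reach. The classical examples are bilinear. We list them together with their {\bf symbols}, obtained by replacing $P^l(P^i(u)P^j(v))$ with $x^iy^jz^l$.
\[
\begin{array}{lll}
\text{Endomorphism}& P(uv)=P(u)P(v)& z-xy\\
\text{Derivation}& P(uv)=P(u)v+uP(v)& z-x-y\\
\text{Average}& P(u)P(v)=P(uP(v))& y(x-z)\\
\text{Rota-Baxter}& P(u)P(v)=P(P(u)v+uP(v)+\lambda uv)& xy-z(x+y+\lambda)\\
\text{Nijenhuis}& P(u)P(v)=P(P(u)v+uP(v)-P(uv))& (x-z)(y-z)
\end{array}
\]

Guo, Sit and Zhang~\cite{GSZ} and Gao, Guo, Sit and Zheng~\cite{GGSZ} found a property that distinguishes such identities: used as a rule for eliminating one of its monomials, the identity gives a convergent rewriting system. They studied the leading monomials $P(uv)$ and $P(u)P(v)$, which lead to the operators of differential type and of Rota-Baxter type, and proposed a list for each. Gao and Guo~\cite{GG} then formulated Rota's problem as that of determining all convergent, or Gr\"obner-Shirshov, operator identities. The survey~\cite{GGZ} covers these developments and the earlier work of Freeman. With a different criterion, the rank of a matrix of consequences, Bremner and Elgendy~\cite{BE} and Bremner~\cite{Br} searched by computer through the homogeneous bilinear identities of operator degree at most three. The identities of~\cite{BE} were examined from the Gr\"obner-Shirshov point of view in~\cite{WZG}.

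In this paper we determine all convergent identities with a symbol $f\in\bfk[x,y,z]$, for every choice of leading monomial (Theorem~\ref{thm:main}). The result gives a precise form to Rota's expectation. If every irreducible factor of $f$ involves all three variables, then the identity says that $p(P)$ is a derivation, an endomorphism or a Rota-Baxter operator for some polynomial $p$. The other convergent identities are also found explicitly. No effective classification is possible in the next degree, since convergence of a trilinear identity is undecidable (Theorem~\ref{thm:und}).

The scope of the classification is as follows. We consider one identity at a time. As in~\cite{BE,Br,WZG}, algebras are nonunitary and the variables occur in the same order in every monomial. Identities involving $P(1)$ or reversed products are therefore not covered. As in~\cite{GSZ,GGSZ}, the same monomial is eliminated in every instance of the identity. We do not assume that a compatible monomial order exists, since a convergent system need not have one~\cite{LM}.

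In Section~\ref{sec:rw} we set up the rewriting systems and state the classification. In Section~\ref{sec:law} we view $f(x,y,z)=0$ as a multivalued multiplication, in the spirit of the theory of $n$-valued groups~\cite{Bu}, and show that associativity together with a degree bound forces it to come from a rational law. Section~\ref{sec:nec} derives the degree bound from convergence and proves that the list is complete. Section~\ref{sec:suf} verifies the identities in the list and constructs their free objects. Section~\ref{sec:und} treats trilinear identities.

\smallskip
\noindent{\bf Convention.} The field $\bfk$ is algebraically closed, of any characteristic. Convergence is unaffected by field extension, so an identity over another field can be tested over its algebraic closure. Algebras are associative and nonunitary. Nonzero scalar factors are ignored in factorizations.

\section{Bilinear operator identities and rewriting systems}\label{sec:rw}

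\subsection{Free operated algebras}

Let $Z$ be a nonempty set. The free operated semigroup $\frakS(Z)$ consists of the bracketed words formed from $Z$ by concatenation and by applying $P$. Its linear span $\bfk\frakS(Z)$ is the free operated algebra~\cite{BCQ}. From now on, a word means a bracketed word.

We shall use a geometric description. For a word with $n$ letters from $Z$, take a convex polygon with vertices $0,\dots,n$. For a {\bf chord} $(i,j)$, $0\le i<j\le n$, let $\nu(i,j)$ count the copies of $P$ that enclose exactly the letters in positions $i+1,\dots,j$. Words correspond bijectively to pairs consisting of a string of letters and a function $\nu$ whose support contains no two crossing chords. The support cuts the polygon into {\bf regions}.

\begin{defn}
The operated polynomial with {\bf symbol} $f=\sum f_{ijl}x^iy^jz^l\in\bfk[x,y,z]$ is
\[
\phi_f(u,v):=\sum f_{ijl}\,P^l\bigl(P^i(u)P^j(v)\bigr).
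\]
A {\bf marked symbol} is a pair $(f,m)$, where $f$ is nonconstant and $m=x^ay^bz^c$ is a monomial of $f$. We scale $f$ so that $m$ has coefficient $1$. We call $m$ {\bf admissible} if it is strictly heavier than the other monomials of $f$ for some positive weights of $x,y,z$.
\end{defn}

The letters $a,b,c$ always denote the exponents of $m$. When $m$ is admissible, the leading monomial $\LM$ of a factor of $f$ is taken with respect to such weights. It divides $m$.

\subsection{Term-rewriting for a marked symbol}

Suppose that $W=C|_{\phi_m(u,v)}$, where $u,v$ are words and $C$ is a word with one place for substitution. We call $S=C|_{\phi_f(u,v)}$ a {\bf relation at $W$}, and $W-S$ a {\bf reduct} of $W$. The rewriting system $\Pi(f,m)$ replaces one word of an element of $\bfk\frakS(Z)$ by one of its reducts. It is {\bf convergent} if it is terminating and confluent for every $Z$. The same definitions apply to a multilinear identity in any number of variables, and the next two lemmas hold in that generality.

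An occurrence of $\phi_m$ in a word is a triangle $i<j<l$ that lies in one region and satisfies
\[
\nu(i,j)\ge a,\qquad \nu(j,l)\ge b,\qquad \nu(i,l)\ge c.
\]
We call these chords its $x$-side, $y$-side and $z$-side. Rewriting changes $\nu$ only on these three chords.

\begin{lemma}\label{lem:term}
The system terminates if and only if there is no infinite chain of words, each occurring in a reduct of the preceding one.
\end{lemma}
\begin{proof}
If there is no such chain, termination follows from the multiset ordering. Conversely, suppose that there is one. If a word repeats, pass to a shortest cycle. If not, use the finiteness of each reduct to pass to a subchain $W_1,W_2,\dots$ in which the chosen reduct of $W_i$ contains no $W_j$ with $j>i+1$. In either case the words can be rewritten in succession forever, because the next word is never cancelled.
\end{proof}

We use the Diamond Lemma in the following linear form, which is what the proof of~\cite[Theorem~1.2]{Be} establishes.

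\begin{lemma}\label{lem:diamond}
Let $\prec$ be a well-founded partial order on words such that all words in a reduct of $W$ are $\prec W$. Let $D_W$ be the span of the relations at words $\prec W$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The system is convergent.
\item[(b)] $S-S'\in D_W$ whenever $S,S'$ are relations at the same word $W$.
\item[(c)] The irreducible words form a basis of the quotient of $\bfk\frakS(Z)$ by the span of all relations.
\end{enumerate}
\end{lemma}

The next lemma is a case of an observation of Reeves and Sturmfels~\cite{RS}.

\begin{lemma}\label{lem:adm}
If $\Pi(f,m)$ terminates, then $m$ is admissible.
\end{lemma}
\begin{proof}
Consider the exponent vectors of $m'/m$, where $m'\neq m$ runs through the monomials of $f$. If $m$ is not admissible, then by Farkas' lemma some nontrivial nonnegative integer combination of these vectors has no negative coordinate. Starting from $\phi_{(xyz)^n}(u,v)$ with $n$ large, the corresponding steps can be repeated forever. Now apply Lemma~\ref{lem:term}.
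\end{proof}

\subsection{The classification theorem}

Exchanging $x$ and $y$ amounts to reversing all words, so it preserves convergence.

\begin{theorem}\label{thm:main}
The system $\Pi(f,m)$ is convergent if and only if $m=x^ay^bz^c$ is admissible and, up to a scalar factor and the exchange of $x$ and $y$, the pair $(f,m)$ is in the list below. Here $p,q,r$ are nonconstant polynomials in one variable, $h,h_1,h_2$ are nonzero polynomials in one variable, and $\lambda\in\bfk$.

\smallskip\noindent Classical identities for the operator $p(P)$:
\begin{enumerate}
\item[(1)] $p(z)-p(x)-p(y)$;
\item[(2)] $p(z)-p(x)p(y)$;
\item[(3)] $p(x)p(y)-p(z)(p(x)+p(y)+\lambda)$, with $c=0$ or $\deg p=1$;
\item[(4)] $p(z)-p(x)$.
\end{enumerate}
Identities of average and Nijenhuis kind, with $c=0$:
\begin{enumerate}
\item[(5)] $r(x)(q(y)-q(z))$, where $r\in\bfk[q]$ or $r\mid q$;
\item[(6)] $(p(x)-p(z))(q(y)-q(z))$, where $q\in\bfk[p]$.
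\end{enumerate}
One-sided identities, with $b=0$ and $\min(a,c)=1$:
\begin{enumerate}
\item[(7)] $r(x)f_0$ with $\deg r=a$, where $f_0$ is $h(z)$, $p(z)-p(x)$, $p(z)-p(y)$ or, provided that $r\mid p^a$, $p(z)-p(x)p(y)$;
\item[(8)] $(p(x)-p(z))f_0$ with $\deg p=a$, where $f_0$ is $h(z)$ or, provided that $h\in\bfk[q]$, $h(z)(q(z)-q(y))$;
\item[(9)] $p(z)q(x)-p(x)q(z)$, where $p,q$ are coprime and $1=\deg q<\deg p$.
\end{enumerate}
Degenerate identities:
\begin{enumerate}
\item[(10)] $r(x)$ or $r(z)$;
\item[(11)] any $f\in\bfk[x,y]$ with $ab\ne0$ that is divisible by $h(x)h(y)$, where $\deg h=\min(a,b)$;
\item[(12)] any $f$ with $c\ge1$ and $a+b\ge1$ that is divisible by $h_1(x)h_1(z)$ and by $h_2(y)h_2(z)$, where $\deg h_1=\min(a,c)$ and $\deg h_2=\min(b,c)$.
\end{enumerate}
\end{theorem}

We refer to these as families (1)--(12). Each symbol in families (4)--(12) has a factor that omits a variable, so we obtain:

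\begin{coro}
If $\Pi(f,m)$ is convergent and every irreducible factor of $f$ involves $x$, $y$ and $z$, then $\phi_f=0$ says that some nonconstant polynomial in $P$ is a derivation, an endomorphism or a Rota-Baxter operator.
\end{coro}

\begin{exam}
The following rules, from families (5), (7) and (9), are convergent:
\begin{gather*}
P(u)P^2(v)\to P^2(P(u)v),\qquad P(P(u)v)\to P^2(u)P(v),\\
P^2(P(u)v)\to P(P^2(u)v)+P(uv)-P(u)v.
\end{gather*}
The Reynolds identity, with symbol $xyz+xy-xz-yz$, is convergent for no marking. Among the identities $P(u)P(v)=P(B(u,v))$ with $m=xy$, the theorem leaves $B=\lambda uv$ and the two average identities, the Rota-Baxter identities and the Nijenhuis identity. These are the members of the conjectured list in~\cite{GGSZ} that lie within our scope. The marking $m=xz$ of the Rota-Baxter identity was used in~\cite{DK}.
\end{exam}

\section{Associativity and rational laws}\label{sec:law}

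\subsection{Words with three letters}

Write $x_1,x_2,x_3,t,w,w'$ for the chords $(0,1)$, $(1,2)$, $(2,3)$, $(0,3)$, $(0,2)$, $(1,3)$, and put $N:=\bfk[x_1,x_2,x_3,t]$. Only $w$ and $w'$ cross. Thus the words on a fixed string of three letters are the monomials of $N[w]$ and those of $N[w']$. Their relations are the monomial multiples of
\begin{align*}
A&:=f(x_1,x_2,w),& B&:=f(w,x_3,t)&&\text{in }N[w],\\
A'&:=f(x_2,x_3,w'),& B'&:=f(x_1,w',t)&&\text{in }N[w'].
\end{align*}
Let $I:=(A,B)\subset N[w]$ and $I':=(A',B')\subset N[w']$, so that $I\cap I'\subset N$. Roots of these four polynomials are taken with respect to $w$ or $w'$, and $A(w_0)$ means $f(x_1,x_2,w_0)$.

\begin{remark}
The symbol $z^2+xz+x^2$ from~\cite{BE} is not in our list, although~\cite{WZG} asserts that all the identities of~\cite{BE} are Gr\"obner-Shirshov. One can see directly that no fixed leading monomial works. For $m=z^2$ the nonzero element $B-A-B'$ is irreducible, for $m=x^2$ so is $A-B-B'$, and $xz$ is not admissible.
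\end{remark}

\begin{lemma}\label{lem:div}
{\rm(a)} Let $F\in N\cap I$. Over the appropriate algebraic closures, $A(w_0)$ divides $F$ for each root $w_0$ of $B$, and $B(w_0)$ divides $F$ for each root $w_0$ of $A$. If $f$ involves $x$ and $g(x,y)\mid f$, then $g(x_1,x_2)\mid F$. The mirror statements hold for $I'$.

{\rm(b)} If $p$ is nonconstant and $h(x)\in(p(x)-p(w),\,h(w))$, then $h\in\bfk[p]$.
\end{lemma}
\begin{proof}
(a) The first assertion follows by substitution. Modulo $g(x_1,x_2)$, the polynomial $F$ is free of $w$ and is a multiple of $B$, so it is zero.

(b) Write $h=\sum_{i<\deg p}x^ih_i(p(x))$. The hypothesis says that $h(w)$ divides each $h_i(p(w))$. For $i>0$ this forces $h_i=0$ by degrees.
\end{proof}

By a {\bf point} we mean a tuple $(x_1,x_2,x_3,t)$ of transcendence degree $3$ in an algebraically closed extension of $\bfk$. It is a {\bf left point} if $A$ and $B$ have a common root $w$ there, and a {\bf right point} if $A'$ and $B'$ have a common root $w'$. We shall use the weak associativity property
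\[
\text{every right point is a left point.}\tag{$\dagger$}
\]
Suppose that $A$ and $B$ are coprime and both involve $w$. Then their resultant $\Res$ is a nonzero element of $N\cap I$. Every point at which $\Res$ vanishes is a left point, because the leading coefficients of $A$ and $B$ depend on disjoint sets of variables and cannot both vanish at a point.

For $u,v$ that are transcendental and algebraically dependent over a field $K$, put
\[
(u:v):=[K(u,v):K(v)]\,/\,[K(u,v):K(u)].
\]
This is $\deg_u/\deg_v$ of their irreducible relation. The tower law gives $(u:v)(v:v')=(u:v')$. The ratio does not change if $K$ is enlarged by algebraic elements or by elements independent of $u$. For an irreducible $\varphi\in\bfk[x,y,z]$ involving $z$, put
\[
\lambda_\varphi:=\deg_x\varphi/\deg_z\varphi,\qquad \rho_\varphi:=\deg_y\varphi/\deg_z\varphi.
\]

\subsection{Rational laws}

\begin{defn}
Let $\pi=p/q$ with $p,q$ coprime and $\deg p>\deg q\ge0$. Let $\Theta(X,Y)$ be $X$, or $Y$, or a conjugate of $X+Y$ or $XY$ under a M\"obius transformation. The numerator of $\pi(z)-\Theta(\pi(x),\pi(y))$ is called a {\bf law}. It is a {\bf group law} if $\Theta\ne X,Y$.
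\end{defn}

Every irreducible factor of a law involves all the variables of the law. For $\Theta=X$ the law is $p(z)q(x)-p(x)q(z)$. Its admissible monomials are $x^{\deg q}z^{\deg p}$ and $x^{\deg p}z^{\deg q}$.

\begin{lemma}\label{lem:group}
A group law with an admissible monomial that omits a variable is one of the polynomials displayed in families {\rm(1), (2), (3)}.
\end{lemma}
\begin{proof}
The law is a trilinear form in the pairs $(p(x),q(x))$, $(p(y),q(y))$, $(p(z),q(z))$. Each exponent of an admissible monomial is therefore $\deg p$ or $\deg q$. Hence $q$ is constant, and $p(x)p(y)p(z)$ does not occur. Thus $(\infty,\infty,\infty)$ lies on the closure of the graph of $\Theta$.

In a standard coordinate on the group, the point $\infty$ must then be $0$ or $\infty$ for addition, and $0$, $1$ or $\infty$ for multiplication. After an affine change of $p$, the boundary points of the group give (1) and (2), and the neutral elements give (3).
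\end{proof}

The following result does not refer to a marking.

\begin{prop}\label{pp:rigid}
Let $0\ne F\in I\cap I'$.
\begin{enumerate}
\item[(a)] If $\deg_tF\le\deg_zf$, then $f=g(x,y)f_0$, where $f_0\in\bfk[z]$ or $f_0$ is a law.
\item[(b)] If $\deg_{x_1}F\le\deg_xf$, then $f=\beta(y,z)f_0$, where $f_0\in\bfk[x,y]$ or $f_0$ is a law involving $x$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $f=g(x,y)\beta(y,z)f_*$, where $f_*$ collects the irreducible factors that involve both $x$ and $z$. We may assume that $f_*\neq1$, after exchanging $x$ and $y$ in (a) if necessary, since otherwise the conclusion holds.

(a) Let $K=\bfk(x_1,x_2,x_3)$, and let a hat denote the monic associate in the last variable. Consider the Artinian rings
\[
\Lambda=K[w]/(f_*(x_1,x_2,w)),\qquad \Lambda'=K[w']/(f_*(x_2,x_3,w')).
\]
The roots $z$ of $f_*$ are transcendental over $\bfk(y)$. Hence $\Lambda\supset\bfk(w,x_3)$ and $\Lambda'\supset\bfk(x_1,w')$, and the leading coefficients of $B\in\Lambda[t]$ and $B'\in\Lambda'[t]$ are invertible. Both polynomials divide $F$, so $\hat B=\hat F$ and $\hat B'=\hat F$.

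Let $F_*\in K[t]$ be the factor of $\hat F$ formed by its roots that are transcendental over $\bfk(x_2,x_3)$. Separating these roots from the others gives a factorization into comaximal monic polynomials. Therefore $\hat F=\hat\beta(x_3,t)F_*$, and
\[
\hat f_*(w,x_3,t)=F_*\ \text{ in }\Lambda[t],\qquad \hat f_*(x_1,w',t)=F_*\ \text{ in }\Lambda'[t].\tag{$*$}
\]

Expand the coefficients of $\hat f_*\in\bfk(x,y)[z]$ as Laurent series in $y$. The Laurent coefficients generate a subfield $L\ne\bfk$ of $\bfk(x)$, and $\hat f_*\in L(y)[z]$. By L\"uroth's theorem $L=\bfk(\pi)$, where we may take $\pi=p/q$ with $\deg p>\deg q$. The first equation in $(*)$ shows that $\pi(w)\in\bfk(x_1,x_2)$ in $\Lambda$. Since $\hat f_*$ is defined over $L(y)$, this means that
\[
\pi(z)\equiv\delta_y(\pi(x))\pmod{\hat f_*}
\]
for some $\delta_y(X)\in\bfk(y)(X)$, which is nonconstant in $X$. Computing $\pi(t)$ modulo $F_*$ from the two equations in $(*)$ gives
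\[
\delta_{w'}(X)=\delta_{x_3}(\delta_{x_2}(X))\quad\text{in }\Lambda',\qquad X=\pi(x_1).\tag{$**$}
\]
Comparing degrees in $X$, we find $\deg\delta_y=(\deg\delta_y)^2$. So $\delta_y$ is a M\"obius transformation. Then $p(z)-\delta_y(\pi(x))q(z)$ is irreducible over $L(y)$, and it is an associate of $\hat f_*$.

It follows that $\bfk(x_2,x_3)[w']/(f_*)=\bfk(x_2,x_3)\otimes_{\bfk(\pi(w'))}\bfk(w')$. By $(**)$, the Laurent coefficients of $\delta_{w'}(X)$ in $X$ lie in both tensor factors, hence in $\bfk(\pi(w'))$. Thus $\delta_y(X)=\Theta(X,\pi(y))$, and $(**)$ says that $\Theta$ is associative.

Associative rational functions are known~\cite{BGM}, and here the argument is short. If $\Theta$ is free of $Y$, then $\Theta=X$. Otherwise the closure of the curve $Y\mapsto\Theta(\cdot,Y)$ is a connected one-dimensional subgroup of $\mathrm{PGL}_2$. After conjugation, $\Theta$ is $X+\theta(Y)$ or $X\theta(Y)$. Associativity makes $\theta$ a translation or a dilation, respectively, and a further conjugation removes it. Hence $f_*$ is a law.

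Finally, suppose that $\beta$ involves $z$, and let $w_0$ be a root of $\beta(x_2,w)$. By Lemma~\ref{lem:div}, $f_*(w_0,x_3,t)$ divides $F_*$. This polynomial has a root $t$: if $\delta_{x_3}$ fixes $\pi(w_0)$, take $t=w_0$, and otherwise $\delta_{x_3}(\pi(w_0))$ is transcendental and so is a value of $\pi$. That root is algebraic over $\bfk(x_2,x_3)$, contrary to the definition of $F_*$.

(b) Take $K=\bfk(x_2,x_3,t)$ and $\Lambda=K[w]/(f_*(w,x_3,t))$, define $\Lambda'$ as before, and normalize polynomials to be monic in the first variable. Now $A$ and $B'$ divide $F$, and $(*)$ becomes $\hat f_*(x_1,x_2,w)=F_*=\hat f_*(x_1,w',t)$. The same argument gives $\pi(x)\equiv\delta_y(\pi(z))$ and $\delta_{w'}=\delta_{x_2}\delta_{x_3}$. Again $\delta_y$ has degree one, and its inverse satisfies $(**)$. So $f_*$ is a law. The last step, applied to a root of $g(w,x_3)$, shows that $g$ is free of $x$.
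\end{proof}

\section{Convergent rewriting systems}\label{sec:nec}

In this section $\Pi(f,m)$ is convergent, and we show that $(f,m)$ is in the list. By Lemma~\ref{lem:adm}, $m$ is admissible.

\subsection{The overlap given by associativity}

Suppose that $c=0$ or $a=b=0$. Put $\mu:=x_1^ax_2^{\max(a,b)}x_3^b$ if $ab\neq0$, and $\mu:=x_1^ax_3^bt^c$ otherwise.

\begin{lemma}\label{lem:F}
There is $F\in I\cap I'$ in which $\mu$ has coefficient $1$ and no proper multiple of $\mu$ occurs. Every monomial of $F$ can be reached from $\mu$ by rewriting. In particular, $\deg_xf=a$ implies $\deg_{x_1}F\le a$, and likewise for $(y,x_3,b)$ and $(z,t,c)$.
\end{lemma}
\begin{proof}
At $\mu$ there is a relation $S\in I$ and a relation $S'\in I'$. Apply Lemma~\ref{lem:diamond} to the reachability order, which is well-founded by Lemma~\ref{lem:term}. In the resulting expression for $S-S'$, collect the relations from $I$ on one side and those from $I'$ on the other. Let $F$ be the common value.

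If a proper multiple of $\mu$ in $N$ were reachable from $\mu$, the same steps could be repeated forever. For the last assertion, note that $x_1$ can only be an $x$-side, $x_3$ only a $y$-side, and $t$ only a $z$-side.
\end{proof}

\begin{prop}\label{pp:one}
If $m$ is a power of one variable, then $f$ is in family {\rm(1), (2), (4)} or {\rm(10)}.
\end{prop}
\begin{proof}
We may assume that $m=z^c$ or $m=x^a$, so that $f$ is monic in that variable. By Proposition~\ref{pp:rigid}, either $f$ is a law, or $f\in\bfk[z]$, or $m=x^a$ and $f\in\bfk[x,y]$. Laws give (1), (2) and (4), by Lemma~\ref{lem:group}. In the last case $A\mid F$ by Lemma~\ref{lem:div}, so $F=A$ because $F$ is monic of degree $a$ in $x_1$. If $f$ involved $y$, then also $A'\mid F$, which is impossible.
\end{proof}

\subsection{The leading monomials $P^a(u)P^b(v)$}

Let $c=0$ and, by symmetry, $1\le a\le b$. Then $\mu=x_1^ax_2^bx_3^b$. The difficulty is that $f$ might have degree larger than $a$ in $x$ and larger than $b$ in $y$.

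\begin{prop}\label{pp:degy}
If $f$ involves $z$, then $\deg_yf=b$.
\end{prop}
\begin{proof}
Suppose that $\deg_yf>b$. Consider positive $\omega_1,\omega_2$ such that $i\omega_1+j\omega_2<a\omega_1+b\omega_2$ for all monomials $x^iy^jz^l\ne m$ of $f$. Their ratios $\omega_1/\omega_2$ fill an open interval $(\theta_1,\theta_2)$ with $\theta_1>0$. If $\deg_xf>a$, then $\theta_2$ is finite and rational.

\case{Step 1. A valuation for which $\mu$ leads $F$.}
Choose such $\omega_1,\omega_2$ and some $\omega_3>0$, linearly independent over $\mathbb Q$. Give $x_i$ the weight $\omega_i$ and $t$ the weight $0$. The {\bf size} $|H|$ of a polynomial is the largest weight of its monomials. It is the negative of a valuation, and we extend it to the algebraic closure of $\bfk(x_1,x_2,x_3,t)$.

Let $w_1$ be a root of $A$ of least size $s$. The constant coefficient of $A$ has size $a\omega_1+b\omega_2$, and its other coefficients are smaller. Thus $s>0$, and $x_1^ax_2^b$ is the term of largest size in $A(w)$ whenever $|w|<s$. Since $s$ depends only on $\omega_1,\omega_2$, we may choose $\omega_3$ so that
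\[
\theta_1<s/\omega_3<\theta_2.
\]
The Newton polygon of $B$ shows that $B$ has exactly $a$ roots of size at most $\theta_1\omega_3$, and that one of them has exactly this size. Call these roots {\bf small}, and let $w_0$ be any one of them.

By Lemma~\ref{lem:div}, $F$ is divisible by $A(w_0)$ as a polynomial in $x_1,x_2$, and by $B(w_1)$ as a polynomial in $x_3$. These factors have sizes $a\omega_1+b\omega_2$ and $as+b\omega_3$. By the independence of the weights, the heaviest monomial of $F$ is divisible by $x_1^ax_2^b$ and by $x_3^b$. So it equals $\mu$.

The polynomials $A,B$ are coprime, since $f$ has no nonconstant factor in $\bfk[z]$. Both $A(w_0)$ and $B(w_1)$ divide $\Res$. Hence the irreducible factors of $F$ that divide $\Res$ already account for all of $\mu$, and $F$ has no others. As $F$ vanishes at right points, $(\dagger)$ holds.

\case{Step 2. All small roots give the same polynomial $A(w_0)$.}
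For a polynomial $C$ in $x_1,x_2$ over the algebraic closure of $\bfk(x_3,t)$, let $\operatorname{top}C$ be its heaviest monomial, and let $\operatorname{dom}C$ be the monomial of its term of largest size. Both are multiplicative, and $\operatorname{dom}C$ is never heavier than $\operatorname{top}C$. They agree for $A(w_0)$, hence for each of its factors.

By Step 1, $F=A(w_0)U$ with $\operatorname{dom}U=1$. So $U$ is coprime to $A(\tilde w_0)$ for every small root $\tilde w_0$, and it follows that $A(\tilde w_0)=A(w_0)$. Choose a nonconstant coefficient $\gamma\in\bfk[z]$ of $f\in\bfk[z][x,y]$. Then $\gamma$ has the same value at all small roots, so they all have size $\theta_1\omega_3>0$. A factor of $f$ in $\bfk[x,z]$ would give a root of $B$ of size at most $0$. Thus every irreducible factor of $f$ involves $y$.

\case{Step 3. The irreducible factors of $f$.}
Consider a left point whose coordinates are all transcendental. By Step 2, $x_2$ is algebraic over $\bfk(x_1,w)$ and $x_3$ is algebraic over $\bfk(w,t)$. So $x_1,w,t$ are independent. Consequently $x_1$ is not algebraic over $\bfk(x_3,t)$. Moreover, $x_2,x_3$ can be dependent only if $f$ has an irreducible factor involving exactly $y$ and $z$.

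Such a factor, used in $A'$ together with a factor involving $x$ in $B'$, would give a right point with $x_1$ algebraic over $\bfk(x_3,t)$. So there is no such factor, and by $(\dagger)$ no right point with transcendental coordinates has $x_2,x_3$ dependent. This also excludes factors involving exactly $x$ and $y$. Thus $f=h(y)\psi$, where each irreducible factor of $\psi$ involves all three variables.

Let $\varphi_1,\varphi_2$ be irreducible factors of $\psi$. A generic solution of $\varphi_1(x_2,x_3,w')=\varphi_2(x_1,w',t)=0$ is a right point. By $(\dagger)$ it satisfies $\varphi_3(x_1,x_2,w)=\varphi_4(w,x_3,t)=0$ for some irreducible factors $\varphi_3,\varphi_4$ of $\psi$. Computing $(x_3:t)$ over $\bfk(x_1,x_2)$ gives $\rho_{\varphi_1}\rho_{\varphi_2}=\rho_{\varphi_4}$. A finite set of positive numbers closed under multiplication is $\{1\}$, so all $\rho_\varphi$ are $1$. Computing $(x_1:x_2)$ over $\bfk(x_3,t)$ now gives $\lambda_{\varphi_2}/\lambda_{\varphi_1}=\lambda_{\varphi_3}$, so all $\lambda_\varphi$ are $1$.

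Thus each factor of $\psi$ has the same degree in $x$, $y$ and $z$. Let $d$ be this degree for $\psi$. Then $\LM(\psi)=x^ay^{b'}$ with $b'=b-\deg h<d$.

If $d=a$, then Proposition~\ref{pp:rigid}(b) and Lemma~\ref{lem:group} give $\psi=p(z)-p(x)-p(y)$. Then $b'=0$, so $h$ has a root $\xi$. The equation $\psi(x_2,x_3,\xi)=0$ gives a right point with $x_2,x_3$ dependent, which was excluded. Hence $d>a$, and $B$ has a root $w_2$ of size $\theta_2\omega_3$.

\case{Step 4. The polynomial $\psi$ is monic in $z$.}
Write $\psi=\psi_1\psi_2$, where $\psi_1$ collects the irreducible factors whose leading monomial involves $x$. We claim that $\psi_1(x_1,x_2,w_2)$ is coprime to $A(w_0)$. Since $w_2$ is transcendental, each irreducible factor of $\psi_1$ splits at $z=w_2$ into conjugate factors, and their top monomials involve $x_1$. So we only need to exclude a common factor with $\psi_1(x_1,x_2,w_0)$.

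The small roots are permuted by all automorphisms over the completion $E=\bfk(t)(\!(1/x_3)\!)$. After replacing $\gamma$ by a power of it in positive characteristic, Step 2 gives $\gamma(w_0)\in E$. Let $\Gamma$ be the irreducible polynomial over $\bfk$ with $\Gamma(\gamma(w_0),x_3,t)=0$. Since $E/\bfk(t)$ is a regular extension, $\Gamma(X,y,z)$ is absolutely irreducible over $\bfk(z)$. Each irreducible factor of $\psi_1$ contributes a small root, so it divides $\Gamma(\gamma(x),y,z)$. In particular, $\Gamma$ involves $z$.

A common factor would therefore make $\Gamma(X,y,w_0)$ and $\Gamma(X,y,w_2)$ proportional. Then some nonconstant function in $\bfk(z)$ would have the same value at $w_0$ and $w_2$. Its expansion at infinity shows that this is impossible, since $0<|w_0|<|w_2|$. The claim follows.

Thus $\psi_1(x_1,x_2,w_2)$ divides $U$. So the heaviest monomial of $\psi_1$ for the weights $(\omega_1,\omega_2,\theta_2\omega_3)$ is a power $z^{d_1}$, and $\psi_1$ is monic in $z$, up to a scalar. Write $\LM(\psi_1)=x^ay^{b_1}$. Letting $\theta_2\omega_3$ decrease to $s$, we get $a\omega_1+b_1\omega_2\le d_1s$. The left side is the size of the product of the roots of $\psi_1(x_1,x_2,w)$. So all these roots have size $s$, and equality holds. Since $\deg_y\psi_1=d_1$ and $a\geq1$, we also get $s>\omega_2$.

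If $\psi_2$ had degree $d_2>0$, its leading monomial would be $y^{d_2}$. The product of the $d_2$ roots of $\psi_2(x_1,x_2,w)$ would have size at most $d_2\omega_2<d_2s$, contrary to the choice of $s$. Hence $\psi=\psi_1$, and all roots of $\psi(x_1,x_2,w)$ have size $s=(a\omega_1+b'\omega_2)/d$.

\case{Step 5. The contradiction.}
The last conclusion holds for all independent weights with ratio in $(\theta_1,\theta_2)$, in particular for $(s,\omega_3)$. Let $H$ be an irreducible factor of $F$ that is not in $\bfk[x_2]$ or $\bfk[x_3]$. By Step 1 its generic zeros satisfy $\psi(x_1,x_2,w)=\psi(w,x_3,t)=0$ for some $w$. So $H$ is monic in $t$, and all its roots have size $(as+b'\omega_3)/d$. Hence $|H|$ is a positive multiple of
\[
a^2\omega_1+ab'\omega_2+db'\omega_3.
\]
These factors together contribute the exponent $a$ of $x_1$ in $\mu$. So they contribute $db'/a$ to the exponent of $x_3$. Since $h(x_3)\mid F$, we obtain $db'/a\le b'$. As $d>a$, this forces $b'=0$. But then $\LM(\psi)=x^a$ and $d=a$, a contradiction.
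\end{proof}

\begin{prop}\label{pp:xy}
If $c=0$ and $ab\neq0$, then $f$ is in family {\rm(2), (3), (5), (6)} or {\rm(11)}.
\end{prop}
\begin{proof}
We keep $a\le b$. If $f\in\bfk[x,y]$, then $A$ and $A'$ divide $F$. Their greatest common divisor is some $h(x_2)$ with $\deg h\le a$. For weights that make the marked monomials of $A$ and $A'$ heaviest, $\LM(F)$ is divisible by $x_1^ax_2^{a+b-\deg h}x_3^b$. Hence $\deg h=a$, which is (11).

Now let $f$ involve $z$. By Proposition~\ref{pp:degy}, $\deg_{x_3}F=\deg_yf=b$. The mirror form of Proposition~\ref{pp:rigid}(b) gives $f=\alpha(x,z)f_0$. Here $\alpha$ is monic in $x$, every irreducible factor of $f_0$ involves $y$, and either $f_0\in\bfk[x,y]$ or $f_0$ is a law.

\case{Case 1: $f_0$ involves $x$.}
Suppose that $\alpha$ involves $z$. Take roots $w$ of $\alpha(x_1,w)$ and $w'$ of $f_0(x_1,w',t)$ that are transcendental over $\bfk$. Both $f_0(w,x_3,t)$ and $f_0(x_2,x_3,w')$ divide $F$ and have degree $b$ in $x_3$. So they have the same roots $x_3$. But those of the first are algebraic over $\bfk(x_1,t)$, and some root of the second is not. Hence $\alpha\in\bfk[x]$, and $f_0$ is a group law.

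If $f_0$ is as in (2) or (3), then $\deg_xf=a$, and Proposition~\ref{pp:rigid}(b) gives $\alpha=1$. If $f_0$ is as in (1), then $\deg p=b$ and $\deg\alpha=a$. For a root $\xi$ of $\alpha$, Lemma~\ref{lem:div} shows that $F$ is divisible by
\[
\alpha(x_1)\,\alpha(x_2)\,\bigl(p(x_1)+p(x_2)-p(\xi)\bigr)\bigl(p(x_1)+p(x_2)+p(x_3)-p(t)\bigr).
\]
The leading monomial of $F$ for the lexicographic order $x_3>x_2>x_1>t$ is then a proper multiple of $\mu$, a contradiction.

\case{Case 2: $f_0$ is free of $x$.}
Then $f_0$ is $r(y)$ or $q(y)-q(z)$. Also $\deg_xf=a$, so $\alpha\in\bfk[x]$ or $\alpha=p(x)-p(z)$ by Proposition~\ref{pp:rigid}(b). Rewriting now raises no exponent of $x_1$ or $x_2$, so $F$ has bidegree $(a,b)$ in these variables. Hence $F\equiv F_0A$ modulo $\alpha(w,t)$, where $F_0\in\bfk[x_3,t]$ is the nonzero coefficient of $x_1^ax_2^b$ in $F$.

If $f_0=q(y)-q(z)$, it follows that $q(w)$ is congruent modulo $\alpha(w,t)$ to an element free of $w$. If $\alpha\in\bfk[x]$, then $\alpha\mid q$ after a constant is added to $q$, which is (5). If $\alpha=p(x)-p(z)$, then $q\in\bfk[p]$, which is (6).

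If $f_0=r(y)$, then $\alpha=p(x)-p(z)$ and $F=F_0\,(p(x_1)-p(t))\,r(x_2)$. From $F\in I'$ we get $r(x_2)\in(p(x_2)-p(w'),r(w'))$. By Lemma~\ref{lem:div}(b), $r\in\bfk[p]$, which is the mirror form of (5).
\end{proof}

\subsection{Nested leading monomials}

It remains to treat $c\ge1$ and $a+b\ge1$. By symmetry let $a\ge1$. Choose positive weights on $N[w]$ that make the marked monomials of $A$ and $B$ heaviest. Dividing their $S$-polynomial by $A,B$ leaves a remainder
\[
G=UA+VB,\qquad \LM(UA)=\LM(VB)=\operatorname{lcm}(\LM A,\LM B).
\]
The greatest common divisor of $A$ and $B$ is some $h_1(w)$ with $\deg h_1\le\min(a,c)$. If $G=0$, then $B/h_1$ divides $U$. This forces $\deg h_1=\min(a,c)$, and $h_1(x)h_1(z)\mid f$.

If $b\ge1$, all monomials of $G$ are irreducible words, so $G=0$ by Lemma~\ref{lem:diamond}. The mirror argument gives $h_2$, and $f$ is in family (12). The same is true if $b=0$ and $G=0$.

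For the rest of this section let $b=0$ and $G\ne0$. Neither $A$ nor $B$ applies to a word in $N[w']$. Every element of $I$ rewrites to zero, so
\[
\text{an element of $I$ that is irreducible with respect to $A,B$ lies in $N\cap I'$.}
\]
In particular $G\in N\cap I\subset I'$. Hence $A,B$ are coprime, $\Res\in I'$, and $(\dagger)$ holds. Also $\min(a,c)=1$, since otherwise $wG$ would be irreducible with respect to $A,B$. As in Lemma~\ref{lem:F}, $\deg_zf=c$ implies $\deg_tG\le c$, and $\deg_xf=a$ implies $\deg_{x_1}G\le a$.

\begin{lemma}\label{lem:xz}
We have $\deg_xf=a$ or $\deg_zf=c$.
\end{lemma}
\begin{proof}
Let $\varphi$ be an irreducible factor of $f$ involving $x$ and $z$. A generic solution of $\varphi(x_2,x_3,w')=\varphi(x_1,w',t)=0$ is a left point. Its common root $w$ is algebraic over $\bfk(x_1,x_2)$ and over $\bfk(x_3,t)$. It is nonconstant, because $A,B$ are coprime, so it is transcendental over $\bfk(x_2,x_3)$. Computing $(x_1:t)$ over that field shows that $\lambda_\varphi=\lambda_{\varphi'}\lambda_{\varphi''}$ for two irreducible factors involving $x$ and $z$.

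This property and the equation $G=UA+VB$ are all that we shall use. Both are preserved by exchanging $x\leftrightarrow z$, $x_1\leftrightarrow t$ and $x_2\leftrightarrow x_3$. So we may assume that $a=1$.

Suppose that $\deg_zf>c$ and $\deg_xf>1$. Then $x$ is heavier than $z$. An irreducible factor with leading monomial $z^j$ therefore has $\deg_x<j=\deg_z$. The one remaining factor $\varphi_1$ has a leading monomial $xz^j$, and it has $\deg_z>j$ and $\deg_x\le\max(1,j)$. By the first paragraph the largest $\lambda_\varphi$ is at least $1$. Hence $\varphi_1=x-\gamma(y)z-\xi(y)$ with $\gamma\ne0$, and all other ratios are less than $1$.

Put $w_0=\gamma(x_3)t+\xi(x_3)$. Then $G=U(w_0)A(w_0)$. Since $\LM(U)=t^c$ and $w_0$ is lighter than $w$, we have $\deg_tU(w_0)=c$. For $0\le\eta<1$ let $f_{[\eta]}$ be the product of the irreducible factors with $\lambda_\varphi=\eta$, so that $\sum_\eta\deg_zf_{[\eta]}=c$. Let $\lambda$ be the least positive ratio. Since $\deg_xf>1$, we have $\lambda<1$.

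Modulo $f_{[0]}(x_3,t)$ the product $UA$ is free of $w$, so $f_{[0]}(x_3,t)$ divides $U$. Next let $w_1$ be a root of $B$ that comes from a factor of ratio $\lambda$. For $0<\eta<1$ the polynomial $f_{[\eta]}(x_1,x_2,w_1)$ divides $G$, and its roots satisfy $(x_1:t)=\eta\lambda$. So the irreducible factors of $G$ with $\deg_{x_1}/\deg_t=\eta\lambda$ have total degree at least $\deg_xf_{[\eta]}$ in $x_1$, hence at least $\deg_zf_{[\eta]}/\lambda$ in $t$. Since $0<\eta\lambda<\lambda$, they do not divide $A(w_0)$. Therefore
\[
c=\deg_tU(w_0)\ge\deg_zf_{[0]}+\lambda^{-1}\sum_{\eta>0}\deg_zf_{[\eta]}>c,
\]
a contradiction.
\end{proof}

\begin{prop}\label{pp:xz}
If $b=0$ and $G\neq0$, then $f$ is in family {\rm(3), (7), (8)} or {\rm(9)}.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:xz} there are two cases.

\case{Case 1: $\deg_zf=c$.}
Write $f=g(x,y)f_0$ as in Proposition~\ref{pp:rigid}(a). Then $g$ is monic in $x$. Consider a left point at which $x_3$ is nonconstant, $t$ is transcendental over $\bfk(x_1,x_2,x_3)$, and $g(x_1,x_2)\ne0$. There we must have
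\[
f_0(x_1,x_2,w)=g(w,x_3)=0.
\]
In particular $w$ is algebraic over $\bfk(x_3)$. Also $f_0\notin\bfk[z]$, since $A,B$ are coprime.

Suppose that an irreducible factor $g_1$ of $g$ involves $y$. Apply the preceding observation to the right point given by $g_1(x_2,x_3)=0$. There $x_1$ is transcendental over $\bfk(x_2,w)$, so $f_0$ is a law with $\Theta=Y$. But then $g_1(x_1,x_3)=0$ gives a right point, with $w'=x_3$, and the observation makes $x_2$ algebraic over $\bfk(x_3)$ there. This is absurd, so $g\in\bfk[x]$.

If $f_0\in\bfk[z]$, we have (7). If $\Theta=Y$, then $q$ is constant because $b=0$, and we have (7). If $\Theta=X$, then either $q$ is constant, giving (7), or $c\ge2$ and $a=\deg q=1$, giving (9).

Otherwise Lemma~\ref{lem:group} applies. If $f_0$ is as in (3), then $\deg p=1$ and $\deg_xf=a$, so $g=1$ by Proposition~\ref{pp:rigid}(b). If $f_0$ is as in (1) or (2), then $\deg g=a$. For each root $\xi$ of $g$, the equation $x_2=\xi$ gives a right point. So $f_0(x_1,\xi,w)$ vanishes identically in $x_1$ for some root $w$ of $g$. This is impossible for (1), and it gives $p(\xi)=0$ for (2). Thus $g\mid p^a$, which is (7).

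\case{Case 2: $\deg_zf>c$ and $\deg_xf=a$.}
Write $f=\beta(y,z)f_0$ as in Proposition~\ref{pp:rigid}(b). Then $\beta$ is monic in $z$. The conditions on $m$ and on the degrees leave only a law with $\Theta=X$, or the law in (1). If $\Theta=X$ and $q$ is nonconstant, then $a\ge2$ and $c=\deg q=1$, giving (9). Otherwise $\deg_z\beta=c$.

Suppose that $f_0$ is as in (1). Take the right point with $\beta(x_3,w')=0$ and $p(t)=p(x_1)+p(w')$. A root of $B$ satisfies $p(w)=p(x_1)+p(w')-p(x_3)$. It satisfies neither $\beta(x_2,w)=0$ nor $p(w)=p(x_1)+p(x_2)$, contrary to $(\dagger)$.

So $f=(p(x)-p(z))\beta$. If $\beta\in\bfk[z]$, we have (8), so let $\beta$ involve $y$. If $c=1$, write $\beta=z-\zeta(y)$. The right point $t=\zeta(\zeta(x_3))$ is a left point only if $t=\zeta(x_3)$. Hence $\zeta(y)=y$, which is (8).

If $a=1$, we may take $p(x)=x$. Write $\beta=h(z)\beta_1$, where $\beta_1$ has no nonconstant factor in $\bfk[z]$. The element $(x_1-t)\beta(x_2,t)\beta(x_3,t)$ lies in $N\cap I\subset I'$. Taking its coefficients in $x_1,x_2$ and cancelling $h(t)$, we get
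\[
h(t)\beta_1(x_3,t)\in\bigl(h(w')\beta_1(x_3,w'),\ \beta_1(w',t)\bigr).
\]
Over $\bfk(x_3)[w']/(\beta_1(x_3,w'))$, the polynomials $h(t)$ and $\beta_1(w',t)$ are comaximal, so $\beta_1(w',t)=\beta_1(x_3,t)$. Thus Proposition~\ref{pp:rigid}(a) applies to the symbol $\beta_1$, with $F=\beta_1(x_3,t)$, and gives $\beta_1=q(z)-q(y)$. The displayed relation now gives $h(t)\in(h(w'),q(t)-q(w'))$. So $h\in\bfk[q]$ by Lemma~\ref{lem:div}(b), which is (8).
\end{proof}

This proves that every convergent marked symbol is in the list.

\section{Gr\"obner-Shirshov bases and free objects}\label{sec:suf}

We now assume that $m$ is admissible and that $(f,m)$ is in the list. We verify condition (b) of Lemma~\ref{lem:diamond}.

\subsection{Orders on bracketed words}

Well-order $Z$. Compare words first by the number of letters, then lexicographically by their strings of letters, and then lexicographically by $\nu$. For the last comparison, list the chords $(i,j)$ in increasing lexicographic order of $(i,j)$, of $(i,-j)$, or of $(j,-i)$. Each choice gives a well order that is preserved by substitution into a word, that is, a monomial order in the sense of~\cite{GGSZ}. On the sides of every triangle these orders induce the lexicographic orders
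\[
x>z>y,\qquad z>x>y,\qquad x>y>z,
\]
respectively. Their mirror images induce the other three. So a suitable order $\prec$ exists whenever $m$ leads $f$ for some lexicographic order.

This covers families (1)--(10). It also covers (12) when $ab=0$ or $c\ge\max(a,b)$. Indeed, in those cases $f$ is $h_1(x)h_2(y)$ times a polynomial monic in $z$, or it is $h(z)$ times a polynomial monic in $x$ or in $y$.

In family (11) and the rest of (12), we have $ab\ne0$, and $f$ has a factor $h(z)$ of degree $c$. So there are $\omega_1,\omega_2>0$ such that each monomial $x^iy^jz^l$ of $f$ either divides $m$ or satisfies $i\omega_1+j\omega_2<a\omega_1+b\omega_2$. Here rewriting changes $\nu$ only on its support.

The support is a planar forest under inclusion. Give the weight $\kappa^n(\omega_2/\omega_1)^j$ to a chord that has depth $n$ and is the $j$-th among its siblings. If $\kappa$ is large, depending on the support, then $m$ is heaviest at every occurrence. For words on the same string of letters, put $W'\prec W$ if the support of $W'$ is properly contained in that of $W$, or if the supports agree and $W'$ is lighter. This order is well-founded, and rewriting decreases it.

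\subsection{Overlaps}

Let $S,S'$ be relations at $W$ given by two distinct triangles.

\case{Case I: the triangles cross.}
Then they lie in one region, and sides that cross are not in the support. So $abc=0$.

Suppose that exactly one exponent is zero. Each triangle then has exactly one crossed side, and these two sides are the diagonals of a quadrilateral containing both triangles. They are sides of the same kind, so both are $z$-sides. Thus $c=0$, and $S,S'$ are multiples of $A,A'$.

If $m=z^c$, the triangles have the same $z$-side, and $S,S'$ are multiples of $B,B'$. If $m=x^a$ and they have the same $x$-side, then $S,S'$ are multiples of $A,B'$. If $m=x^a$ and the triangles are $(i,j,l)$ and $(i',j',l')$ with $j\le i'$, then $(i,j,l')$ is also an occurrence. It has the same $x$-side as the first triangle and does not cross the second, so this situation follows from the others. The case $m=y^b$ is symmetric.

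It therefore suffices to treat the two relations at the word $\mu$ of Section~\ref{sec:nec}. In family (11) the identity $(A'/h(x_2))A=(A/h(x_2))A'$ gives $S-S'\in D_W$.

In the other families $A,B$ have coprime leading monomials, and so do $A',B'$. Both pairs are therefore Gr\"obner bases. So it suffices to find $F\in I\cap I'$ with leading monomial $\mu$, for then, after scaling, $F-S$ and $F-S'$ lie in $D_W$. Put $X_i=p(x_i)$, $T=p(t)$, $Q_i=q(x_i)$ and $Q=q(t)$. We take
\[
\begin{array}{cl}
\text{Family}&F\\\hline
(1)&T-X_1-X_2-X_3\\
(2)&T-X_1X_2X_3\\
(3)&X_1X_2X_3-T\bigl(X_1X_2+(X_1+X_2+\lambda)(X_3+\lambda)\bigr)\\
(4)&T-X_1\\
(5)&r(x_1)r(x_2)(Q_3-Q)\ \text{ if }r\in\bfk[q],\qquad r(x_1)Q_2(Q_3-Q)\ \text{ if }r\mid q\\
(6)&(X_1-T)(Q_2-Q)(Q_3-Q)\\
(10)&r(x_1)\text{ or }r(t).
\end{array}
\]
Membership is immediate for (1), (2), (4) and (10). For (3) we have $F=(X_3-T)A+(X_1+X_2+\lambda)B$, and $F$ is symmetric in $X_1,X_2,X_3$.

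For (5), $F$ is a multiple of $r(x_1)A'+r(x_2)B'$. Modulo $A$ we may replace $Q_2$ by $q(w)$, which turns $F$ into a multiple of $B$.

For (6), modulo $B$ we may replace $t$ by $w$ in the first two factors, obtaining a multiple of $A$. Modulo $B'$ we may replace $Q$ by $q(w')$, obtaining a multiple of $A'$.

\case{Case II: the triangles do not cross.}
Regard chords as commuting variables. Let $f_1,f_2$ and $m_1,m_2$ be $f$ and $m$ on the two triangles. If $W=Mm_1m_2$ for a monomial $M$, then
\[
S-S'=M\bigl((f_1-m_1)f_2-(f_2-m_2)f_1\bigr)\in D_W.
\]
Otherwise, up to symmetry, $ac\ne0$ and $S,S'$ are multiples of $A,B$. In family (12) the identity $(B/h_1(w))A=(A/h_1(w))B$ gives $S-S'\in D_W$.

There remain (3), (7), (8) and (9), with $b=0$. Here $A',B'$ have coprime leading monomials. So it suffices to find
\[
G=UA+VB\in N\cap I'\quad\text{with}\quad \LM(UA)=\LM(VB)=\operatorname{lcm}(\LM A,\LM B).
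\]
For (3), the expression for $F$ above has this form. For (9), write $p=\kappa+q\tilde p$ with $\kappa\in\bfk$. Then
\[
\kappa B'=\bigl(p(t)-\tilde p(w)q(t)\bigr)A+\bigl(p(x_1)-\tilde p(w)q(x_1)\bigr)B.
\]

For (7) and (8), the given factorization yields $A=A_1A_2$ and $B=B_1B_2$, with $\LM(A_2)=w^c$ and $\LM(B_1)=w^a$. One of $A_2,B_1$ is linear in $w$. Dividing the other by it gives $\varrho=U_1A_2-V_1B_1\in N$, where $\varrho$ is their resultant up to a scalar. Hence
\[
U_1B_2\,A-V_1A_1\,B=\varrho A_1B_2,
\]
and the two terms on the left have the required leading monomial. We divide the right side by $A$ in (7) and by $B$ in (8). This changes the multipliers only by lower terms.

In (7) the remainder is $G=\varrho\,r(x_1)G_0$, where $G_0$ is $h(t)$, $T-X_1$, $T-X_3$ or $T-X_1X_2X_3$, respectively. In the first two cases $B'\mid G$. In the last two, $r(x_2)\mid\varrho$ and $r(x_1)r(x_2)G_0\in I'$.

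In (8) the remainder is $G=\varrho\,(X_1-T)f_0(x_3,t)$. If $f_0=h(z)$, then $B'\mid G$. Otherwise, if $c=1$, then $f_0=z-y$ and $G$ is a scalar multiple of $(X_1-T)A'(t)$, which is congruent to $(X_1-T)A'$ modulo $B'$. If $a=1$, then $G$ is a scalar multiple of $(x_1-t)h(t)H(t)$, where
\[
H(t)=h(t)(Q-Q_2)(Q-Q_3)
\]
is a polynomial in $q(t)$. Modulo $B'$ we may replace $H(t)$ by $H(w')$, which is a multiple of $A'$.

This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Free objects}

\begin{coro}
Let $(f,m)$ be a marked symbol.
\begin{enumerate}
\item[(a)] If $m$ is admissible and $(f,m)$ is in the list, then the words with no occurrence of $\phi_m$ form a basis of the free algebra on $Z$ satisfying $\phi_f=0$. The product and the operator are computed by rewriting to normal form.
\item[(b)] Suppose that a monomial order makes $\phi_m(u,v)$ the leading word of $\phi_f(u,v)$ for all words $u,v$. Then these elements form a Gr\"obner-Shirshov basis if and only if $(f,m)$ is in the list. For families {\rm(1)--(10)} with admissible $m$, such an order exists.
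\end{enumerate}
\end{coro}
\begin{proof}
Part (a) is Lemma~\ref{lem:diamond}(c). By the Composition-Diamond Lemma~\cite{BCQ}, the elements in (b) form a Gr\"obner-Shirshov basis exactly when the irreducible words form a basis of the quotient. Now apply Lemmas~\ref{lem:diamond} and~\ref{lem:adm}, Theorem~\ref{thm:main} and the orders constructed above.
\end{proof}

\section{Trilinear operator identities}\label{sec:und}

Theorem~\ref{thm:main} gives an algorithm for bilinear identities with algebraic coefficients. Admissibility is a linear programming problem, and membership in the list can be tested by elimination. We now show that there is no such algorithm in three variables.

Dauchet~\cite{Da} proved that termination of one term rewriting rule is undecidable, using a rule that duplicates variables. Here we have only three variables, each used once, one operator and an associative product. We use Caron's theorem~\cite{Ca}: no algorithm decides whether a finite length-preserving string rewriting system terminates.

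\begin{theorem}\label{thm:und}
No algorithm decides whether a trilinear identity with coefficients $\pm1$, in which the variables keep their order, is convergent for a given marked monomial. Nor does any algorithm decide whether it is convergent for some marked monomial.
\end{theorem}

\begin{proof}
Let $R$ be a finite length-preserving string rewriting system, and let $\#$ and $\square$ be new symbols. For each step $\alpha_1\cdots\alpha_{n-1}\to_R\beta_1\cdots\beta_{n-1}$, put $\alpha_n=\beta_n=\#$ and form
\[
(\alpha_1,\square)(\alpha_2,\beta_1)\cdots(\alpha_n,\beta_{n-1})(\square,\beta_n).
\]
These strings form a regular language. Construct a finite automaton for it with one initial state that is never entered and one final state that is never left, and with every transition on an accepting path. For a transition $\tau=(\sigma,\alpha,\beta,\sigma')$ from the state $\sigma$ to the state $\sigma'$, we have
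\[
\beta=\square\iff\sigma\text{ is initial},\qquad \alpha=\square\iff\beta=\#\iff\sigma'\text{ is final}.
\]
A transition that follows one with $\alpha=\#$ has $\alpha=\square$.

We assign integer codes. Let $[\square]=0$, and code the other symbols by $1,\dots,M-1$. The final state has code $0$. The other states have distinct codes that are multiples of $M$ in an interval $[M',2M')$ with $M'>0$. Fix $d>2M'+M$ and $e>2d$, and put
\[
\psi_{i,j,l}(u_1,u_2,u_3):=P^i\Bigl(P^e(u_1)\,P^{d+j}\bigl(P^e(u_2)\,P^{d+1+l}(u_3)\bigr)\Bigr).
\]
The identity is
\[
\phi:=\psi_{0,0,0}-\sum_\tau\psi_{[\sigma],\,[\beta]-[\sigma'],\,-[\alpha]}.
\]
The triples $(i,j,l)$ in the sum are distinct, and they satisfy $i>0$ and $j\ne0$. We first mark $\psi_{0,0,0}$.

\case{Step 1. Reduction to a game.}
An occurrence of $\psi_{0,0,0}$ is a pair of adjacent factors. The first has at least $e$ outer copies of $P$, and the second has exactly $d$. So distinct occurrences cannot share a factor, and the inner pair $P^e(u_2)P^{d+1}(u_3)$ is not an occurrence. Thus two occurrences are separated, or one lies in an argument of the other. The first computation in Case II above shows that termination implies convergence.

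Rewriting changes $\nu$ on three chords with a common right endpoint, and leaves it positive there. Along an infinite chain of words the support is therefore eventually constant. From then on, the three chords are consecutive among the chords of the support with that endpoint. Recording $\nu-d$ along these chords gives the following game on a finite row of integers.

A move of type $\tau$ may be made at an interior cell that holds $0$ and has a positive right neighbour. It adds $[\sigma]$ to the left neighbour, puts $[\beta]-[\sigma']$ in the cell, and subtracts $[\alpha]$ from the right neighbour.

Conversely, any row $n_0,\dots,n_L$ with entries greater than $-d$ is realized by the word
\[
P^{d+n_0}\Bigl(P^e(u_0)\,P^{d+n_1}\bigl(P^e(u_1)\cdots P^{d+n_L}(u_L)\bigr)\Bigr).
\]

\case{Step 2. The game has an infinite play if and only if $R$ does not terminate.}
Start with the row $0,0,[\alpha_1],\dots,[\alpha_n],1$. Make the moves of an accepting path from left to right, beginning at the second cell. The result is $[\sigma_0],0,[\beta_1],\dots,[\beta_n],1$, where $\sigma_0$ is the initial state. The first entry is irrelevant, so an infinite $R$-chain gives an infinite play.

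Conversely, take an infinite play. Number the cells so that cell $0$ is the leftmost one that moves infinitely often, and ignore a sufficiently long initial part of the play. Consider two consecutive moves of a cell $i$, the first of type $(\sigma,\alpha,\beta,\sigma')$. Suppose that cell $i-1$ moves at most once in between, and let $\tilde\alpha$ be the $\alpha$-component of that move, or $\square$ if there is none. Then
\[
[\beta]-[\sigma']-[\tilde\alpha]+\sum[\tilde\sigma]=0,
\]
where $\tilde\sigma$ runs over the starting states of the intervening moves of cell $i+1$. Reduction modulo $M$ gives $\tilde\alpha=\beta$. If $\sigma'$ is not final, the sizes of the codes then show that cell $i+1$ moves exactly once, starting from $\sigma'$.

For $i=0$ this shows that all its moves start at the initial state, and that cells $0$ and $1$ alternate. Suppose that cells $i-1$ and $i$ alternate, with matching states. If no move of cell $i$ ends at the final state, then cells $i$ and $i+1$ also alternate, with matching states. If some move does, then it has $\beta=\#$. The next move of cell $i-1$ has $\alpha=\#$, so the next move of cell $i$ again ends at the final state, and so do all later ones.

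The row is finite, so the second alternative occurs at some cell $n$. The moves of cells $0,\dots,n$ thus split into infinitely many accepting paths. The equations $\tilde\alpha=\beta$ say that the output of each path is the input of the next. Hence $R$ does not terminate.

By Lemma~\ref{lem:term}, $\phi$ with the marking $\psi_{0,0,0}$ is convergent if and only if $R$ terminates.

\case{Step 3. No other marking is convergent.}
Mark another monomial $\psi_{i,j,l}$ of $\phi$, and suppose that the system terminates. Then no other monomial of $\phi$ contains an occurrence of it, by Lemma~\ref{lem:term}. For letters $u_1,\dots,u_5$, the word
\[
W=\psi_{i,j,l}\bigl(\psi_{0,j,l}(u_1,u_2,u_3),u_4,u_5\bigr)
\]
has an outer occurrence and, since $e>i$, an inner one. Words derived from $W$ can have occurrences only in these two positions. The outer step changes the values of $\nu$ on the chords ending at $5$, and no later step changes them again. So $W$ has a normal form in which no word has the same values as $W$ on these chords.

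The inner step produces a word $W_0$ in which $\psi_{0,0,0}$ replaces the inner occurrence. It has the same values as $W$ on the chords ending at $5$. It is irreducible, since $j\ne0$ and $e-i<e$. Among the words derived from $W$, only $W$ has $W_0$ in a reduct, so $W_0$ is never cancelled. Thus $W$ has two different normal forms.

Both assertions now follow from Caron's theorem.
\end{proof}

\end{document}
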